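# Byzantine Broadcast in Unknown Networks with Polynomial Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reliable broadcast in a synchronous network in which every node knows only its neighbors, up to $f$ nodes are Byzantine, and no cryptography is available. Dolev showed in 1981 that node connectivity $2f+1$ is necessary and sufficient, but his protocol sends exponentially many messages.

We develop a deterministic protocol that works at the same connectivity and uses polynomially many rounds and bits. The degree of the polynomial does not depend on $f$. Consequently, Byzantine agreement can be reached with polynomial communication in every unknown network in which it can be reached at all. Local computation is not restricted.

## I. Introduction

In a multi-hop network, most messages are relayed by intermediate nodes. A faulty relay may drop a message, alter it, or invent one in the name of another node. If the topology is known and the network is $(2f+1)$-connected, a source can defeat $f$ faulty nodes by sending copies along $2f+1$ node-disjoint paths.

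The problem is much harder when the topology is unknown. Disjoint paths cannot be chosen in advance, and reports about the topology can themselves be forged. Dolev [1] solved the problem by flooding a message along all paths, together with the list of nodes it has visited. A relay cannot tell genuine copies from forged ones. If it forwards all of them, the communication is exponential. If it forwards only a few, forged copies may displace the genuine ones.

We show that polynomial communication suffices, without any additional connectivity.

### A. Related work

Dolev [1], [2] proved that connectivity $2f+1$ is necessary and sufficient for reliable communication, and that agreement additionally requires more than $3f$ nodes. Maurer, Tixeuil and Défago [3] replaced paths by sets of nodes, which still leaves exponentially many messages. Bonomi, Farina and Tixeuil [4] gave pruning rules that perform well in simulations, and raised the question of a polynomial bound on message complexity. Further optimizations appear in [5]. Flooding once for each possible fault set costs $n^{O(f)}$, which is polynomial only for constant $f$.

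The same obstacle arises in related problems. Nesterenko and Tixeuil [6] studied topology discovery under Byzantine faults. The agreement algorithms of Chlebus, Kowalski and Olkowski [7] use exponentially large messages unless messages are authenticated. Hitron and Parter [8] considered $t$ adversarial edges in a network of diameter $D$, and obtained $(tD\log n)^{O(t)}$ rounds with short messages. Subramanian et al. [9] studied unknown networks in which nodes can use signatures. To our knowledge, no polynomial bound was known without cryptography for general $(2f+1)$-connected networks.

Our proofs borrow several techniques. Joining the components of a random dominating set by short paths is due to Censor-Hillel, Ghaffari and Kuhn [10], and we choose these paths by the spider argument of Klein and Ravi [11]. Our estimates of the fault set are updated by an energy argument, as in [12]. We also use views of a network [13], dispute control [14], the entropy of a random walk [15], and correlated sampling [16].

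### B. Our contributions

We give a deterministic protocol by which every honest node learns the input of every other honest node, with polynomial communication. We first reduce this problem to delivering a polynomially long *list* that contains the true input. Such lists are then established on larger and larger sets of nodes.

Each enlargement multiplies the list size by a polynomial, and there may be many enlargements. The main step is therefore to *reset* the list size. We prove that inside a well-connected set a fixed polynomial number of routes always suffices, however many forged routes have been offered. We then show that most such sets can act as single reliable machines. Finally, a diffusion of logarithmic length between these machines reaches a larger well-connected set.

Section II presents the model and the reduction to lists. Section III develops the combinatorial properties of well-connected sets. Section IV establishes communication inside them, and Section V merges them. Section VI assembles the protocol, and Section VII concludes.

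## II. Network model and list channels

### A. Model

The network is an undirected $(2f+1)$-connected graph $G$, where $f\ge1$. Its nodes have distinct identifiers in $[n]$. Each node knows $n$, $f$, its own identifier, and those of its neighbors. Communication proceeds in synchronous rounds, and a receiver knows which neighbor sent each message.

An unknown set $F$ of at most $f$ nodes is *faulty*. These nodes are controlled by a computationally unbounded adversary that sees the entire execution. The other nodes are *honest*. The graph $H=G-F$ is $k$-connected, where $k=f+1$.

**Theorem 1.** *There is a deterministic protocol in which every honest node has an $\ell$-bit input and learns the input of every honest node. It takes $n^{O(1)}$ rounds, and the honest nodes send $\ell\, n^{O(1)}$ bits. The exponents are absolute constants.*

Throughout, *polynomial* means $n^{O(1)}$ with an absolute exponent. Every routine has a fixed schedule. Every message has a prescribed format and maximum length, and a message that violates them is treated as missing. When a node needs an object with stated properties, it takes the first one found by exhaustive search.

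### B. Reduction to list channels

**Definition 1.** A *list channel* of size $\Lambda$ is a routine in which each participating honest node $u$ has an input $x_u$, and each participant $w$ outputs, for every identifier $u$, a list of at most $\Lambda$ strings. The channel *serves* $(u,w)$ if this list contains $x_u$. We require that $\Lambda$, the number of rounds, and the communication per input bit be polynomial.

We assume that every channel serves $(u,u)$. Polynomially many channels can be run in parallel and their lists united. A constant number of channels can be *composed*, by using the lists produced by one as the inputs of the next.

**Definition 2.** A *port system* consists of a set of honest nodes, called *stations*, and polynomially many *ports*. A port has two identifiers, its *tail* and its *head*, and a set of *labels*. In one step, the head may send a message through the port to the tail. Some ports are *real*: they join two stations, have no label in $F$, and deliver faithfully. A port that is not real and has no label in $F$ delivers nothing to a station.

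A *walk* from $y$ is a sequence of at most $n$ ports, in which the first has tail $y$ and each head is the next tail. A port or a walk *avoids* a set if none of its labels lies in that set. Otherwise the set *hits* it.

Algorithm 1 lets a station $y$ evaluate all walks at once. Every station $w$ has an input $x_w$, and the algorithm is run for all $y$ in parallel.

> **Algorithm 1: Exploration by $y$ over a list channel.**
>
> The *record* of $w$ for the empty tuple is $x_w$. For $i=0,\dots,n-1$:
>
> 1. Each station sends over the channel its records for tuples of length $i$, paired with these tuples. Station $y$ lets $D_i$ be the list of records that it receives paired with its own tuple $(D_0,\dots,D_{i-1})$.
> 2. Station $y$ sends $(D_0,\dots,D_i)$ over the channel.
> 3. Station $w$ considers each tuple $(D'_0,\dots,D'_i)$ in its list for $y$ such that its record for $(D'_0,\dots,D'_{i-1})$ exists and appears in $D'_i$. It sends the position of that record, tagged with $y$ and the tuple, through all ports with head $w$. Its record for the tuple consists of $x_w$ and the positions received with this tag, one for each port with tail $w$.

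To evaluate a walk, $y$ starts from its own record for $(D_0,\dots,D_{n-1})$. The position stored for the first port selects a record in $D_{n-1}$. The position stored there for the second port selects a record in $D_{n-2}$, and so on. The *value* of the walk is the input in the last record. If some position is missing or invalid, the walk has no value.

**Lemma 1.** *Algorithm 1 invokes the channel $2n$ times, has polynomial cost, and produces at most $n^2\Lambda+1$ distinct values at $y$. Moreover:*

(a) *If a walk avoids $F$ and has a value, then its ports are real and its value is the input of its last station.*

(b) *A walk of real ports has a value if the channel serves $(y,w)$ and $(w,y)$, in every invocation, for all stations $w$ on the walk.*

*Proof.* For each $y$, a station has records for at most $\Lambda$ tuples of each length. Each list entry contributes at most one record to $D_i$, so $|D_i|\le n\Lambda$. A record contains one input and polynomially many positions. This proves the bounds.

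A position received through a port that avoids $F$ was sent by the honest head of that port. Its tag contains the true list $D_i$, so it selects the true record of the head. Part (a) follows by induction along the walk.

For (b), induction on $i$ shows that every station served in both directions has a record for each true tuple, and that this record appears in the next list. ∎

**Lemma 2.** *Theorem 1 holds if there is a list channel that serves all pairs of honest nodes in every invocation.*

*Proof.* Let all honest nodes be stations. For identifiers $w,w'$, use a port with tail $w$, head $w'$ and label $w'$. It is real if $ww'$ is an edge of $H$. Run Algorithm 1.

Node $y$ outputs $x$ for $u$ if, for every $F'\subseteq[n]\setminus\{y,u\}$ of size at most $f$, some walk from $y$ to $u$ avoids $F'$ and has value $x$. Let $u$ be honest. Since $H-F'$ is connected, $x_u$ passes this test by Lemma 1(b). Any other value fails for $F'=F$ by Lemma 1(a). ∎

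### C. Seeds

The nodes will try all members of a polynomial family of *seeds*, one of which reveals a little about $F$. The proof of the next lemma is in the appendix.

**Lemma 3.** *Let $|\Omega|\le n^2$, $M\ge1$ and $0<\eta\le1$. There are a number $p>0$ and a family of $(nM)^{O(1/\eta^2)}$ functions $S:\Omega\to\mathbb Z_{\ge0}$ with the following property. For every $F\subseteq\Omega$ of size at most $f$, and every collection of at most $M$ sets $W\subseteq\Omega$ of size at most $2f$, some $S$ in the family satisfies*

$$S(F)=0,\qquad \bigl|\,S(W)/p-|W\setminus F|\,\bigr|<\eta f\quad\text{for all sets } W \text{ in the collection}.$$

Here $S(W)=\sum_{z\in W}S(z)$. We call such a seed *accurate*. The lemma holds for every collection, so the sets may be chosen by an adversary who knows the family.

## III. Terminals and wide sets

### A. Transformation to a network of terminals

Call $R\subseteq[n]$ *good* if $R\cap F=\emptyset$ and every honest node has a neighbor in $R$. Apply Lemma 3 with $\eta=1/2$, taking one set of $k$ honest neighbors for each honest node. The supports of the seeds form a polynomial family that contains a good set. We run the protocol for every member of this family. Until Section VI, we fix a good $R$.

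The nodes of $G$ in $R$ are *terminals*. The *labels* are the identifiers outside $R$, together with $k$ *twins* for each identifier in $R$. There are at most $n^2$ labels, and $F$ is a set of labels. Let $H'$ be obtained from $H$ by replacing every terminal with its twins, where two labels are adjacent if the corresponding nodes are. A terminal simulates its twins. We call the vertices of $H'$ *honest labels*.

The *home* $h(a)$ of a twin is its terminal. The home of any other honest node is its smallest neighbor in $R$, and the node informs this neighbor. For a set $X$ of terminals, let $\mathrm{cell}(X)$ be the set of honest labels whose homes are in $X$.

From now on, the stations are the terminals. A port is a tuple $(y,a,b,a',y')$ with tail $y$, head $y'$ and labels $\{a,b,a'\}$. It is real if:

- the three labels are honest;
- $h(a)=y$ and $h(a')=y'$;
- each of $a,a'$ is equal or adjacent to $b$.

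Messages are relayed along $y',a',b,a,y$. Each honest node checks the conditions that concern it, and accepts the message only from its predecessor. This is a port system. We abbreviate a real port to $(a,b,a')$. Its reverse is also real, and every edge $ab$ of $H'$ gives a real port $(a,b,b)$.

We fix the following parameters:

$$\kappa=10^{-25},\quad \delta=\frac{\kappa}{8},\quad \theta=\frac{\delta}{8},\quad t=\frac{4}{\kappa\theta},\quad \varepsilon=\frac{\theta\kappa}{16t},\quad K=\kappa f,\quad \rho=\frac{K}{4t}.$$

**Definition 3.** A nonempty set $X$ of terminals is *wide* if, for every partition of $X$ into two nonempty sides, at least $K$ labels are needed to hit all real ports between the sides.

A single terminal is wide. So is the set of all terminals, by the following lemma.

**Lemma 4.** *For every nonempty proper subset $X$ of the terminals, $H'$ has a matching of size $k$ between $\mathrm{cell}(X)$ and its complement.*

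*Proof.* Deleting fewer than $k$ labels leaves a twin of every terminal. Hence both sides remain nonempty, and the graph remains connected because $H$ is $k$-connected. Now apply König's theorem. ∎

A node will also reason about hypothetical networks. A *layout* is any graph on a subset of the labels, together with a map from its vertices to homes in $R$. Cells, real ports and wide sets are defined in a layout exactly as in $H'$.

### B. Estimates of the fault set

An *estimate* is a function $q$ from the labels to $[0,1]$ whose sum is at most $f$. A label is *heavy* if $q>\theta$, and *light* otherwise. It is *dead* if $q>1-\delta$. There are at most $f/\theta$ heavy labels, and the set $\mathrm{dead}(q)$ of dead labels has size at most $2f$.

A *hint* is a pair $(W,\sigma)$, where $W$ is a set of at most $2f$ labels and $\sigma\in\{+1,-1\}$. It is *valid* at $q$ for a set $F'$ if

$$\sigma\bigl(|F'\cap W|-q(W)\bigr)\ge\varepsilon f/2 .$$

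To *update* $q$ by the hint, replace it with the nearest estimate $q'$, in Euclidean distance, such that $\sigma(q'(W)-q(W))\ge\varepsilon f/2$. If there is no such estimate, leave $q$ unchanged.

**Lemma 5.** *Let $|F'|\le f$. A sequence of updates that starts at $q=0$ and uses hints valid for $F'$ has length at most $L=8/\varepsilon^2$. If $(\mathrm{dead}(q),-1)$ is not valid for $F'$, then at most $K/2$ dead labels lie outside $F'$.*

*Proof.* A valid update projects $q$ onto a convex set that contains the indicator vector of $F'$. The squared distance to that vector decreases by at least $\|q'-q\|^2\ge(\varepsilon f/2)^2/(2f)=\varepsilon^2f/8$. Initially it is at most $f$.

For the second statement, put $W=\mathrm{dead}(q)$. Then $|W\setminus F'|\le|W|-q(W)+\varepsilon f/2\le2\delta f+\varepsilon f/2\le K/2$. ∎

Call $W$ an *excess set* for $F'$ at $q$ if $|W|\le f$ and $|F'\cap W|\ge q(W)+\varepsilon f$. The next lemma says that a wide set consists of a bounded number of parts, which cannot be disconnected by fault sets that conform to the estimate. Its proof is in the appendix.

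**Lemma 6.** *There is an absolute integer $c$ with the following property. Let $X$ be wide in a layout, and let $q$ be an estimate for which at most $K/2$ labels of the layout are dead. Then $X$ has a partition into at most $t$ parts such that:*

(a) *There is only one part if $\mathrm{cell}(X)$ contains fewer than $K/4$ heavy labels.*

(b) *Some set of at most $2f/\theta$ labels hits all real ports between different parts.*

(c) *For every nonempty family $\mathcal F$ of sets of at most $f$ labels, one of the following holds.*

- *Some $W$ is an excess set for at least an $n^{-c}$ fraction of $\mathcal F$.*
- *There is a set $E$ of real ports with ends in $X$ such that each part lies in one component of $(X,E)$, and at least an $n^{-c}$ fraction of $\mathcal F$ hits no port of $E$.*

### C. A small representative family of walks

Let $\mathcal A$ be any family of walks from $y$ to $w$. Call a set $F'$ of at most $f$ labels *feasible* for $\mathcal A$ if there are a layout with no label in $F'$, and a wide set $X\ni y,w$ in that layout, such that $\mathcal A$ contains every path of real ports from $y$ to $w$ inside $X$.

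**Lemma 7.** *There is a fixed polynomial $B$ such that every $\mathcal A$ has a subfamily of at most $B$ walks that contains, for each feasible $F'$, a walk avoiding $F'$.*

*Proof.* There are at most $2^{n^2}$ feasible sets. By greedy selection, it suffices to show that for every nonempty family $\mathcal F$ of feasible sets, one walk of $\mathcal A$ avoids an $n^{-O(1)}$ fraction of $\mathcal F$. Fix a layout and a wide set for each member of $\mathcal F$. Start with $q=0$, and repeat the following steps.

If $(\mathrm{dead}(q),-1)$ is valid for at least half of $\mathcal F$, keep only those members, update $q$, and start the next repetition.

Otherwise, keep the members for which it is not valid. By Lemma 5, Lemma 6 applies to each of their wide sets. For each member, choose fewer than $t$ real ports that connect its parts into a tree. These ports use at most $3t$ labels, none of which belongs to that member. Keep the members with the most frequent such label set, which loses a factor of at most $(n^2+1)^{3t}$. Now no remaining member hits the connecting ports of any remaining member.

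Take the wide set $X$ of one remaining member, and apply Lemma 6(c) to the remaining family. In the first case, keep the members for which $W$ is an excess set, update $q$ by $(W,+1)$, and start the next repetition. In the second case, $E$ and the connecting ports together connect $X$. They contain a path from $y$ to $w$. This path belongs to $\mathcal A$ and avoids an $n^{-c}$ fraction of the remaining family.

Every hint used is valid for every remaining member. Hence there are at most $L+1$ repetitions, each of which loses a polynomial factor. ∎

## IV. Communication inside wide sets

### A. Resetting the list size

Each terminal stores a set of walks, initially empty. The stored walks define a list channel, which we call the *backbone*. For each walk, its last terminal sends its input backward along the walk, and every terminal that stores the walk relays the message. The first terminal puts the result on its list. The backbone serves $(w,y)$ whenever some real walk from $y$ to $w$ is stored by all of its terminals.

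Algorithm 2 uses an arbitrary list channel to add walks to the backbone. The number of added walks does not depend on the size of that channel.

> **Algorithm 2: Installation of walks over a list channel.**
>
> For $i=1,\dots,n+1$:
>
> 1. Run Algorithm 1, where terminal $r$ has input $(\mathcal K_r^1,\dots,\mathcal K_r^{i-1})$. Terminal $y$ calls a walk *admissible* if each of its prefixes has a value $(\mathcal K^1,\dots,\mathcal K^{i-1})$ with $\Gamma_y^j\subseteq\mathcal K^j$ for all $j<i$. For each $w$, it applies Lemma 7 to the admissible walks to $w$. Let $\Gamma_y^i$ be the set of all selected walks.
> 2. Run Algorithm 1 with inputs $\Gamma_y^i$, each of which has at most $nB$ walks. For each $y$, terminal $r$ applies Lemma 7 to its walks to $y$ that have a value. Let $\mathcal K_r^i$ be the union of the values of all selected walks. Terminal $r$ stores $\mathcal K_r^i$.

**Lemma 8.** *Algorithm 2 stores at most $(n+1)n^2B^2$ walks at each terminal. If the channel serves all pairs of a wide set $X$ throughout the algorithm, then the backbone serves all pairs of $X$ from then on.*

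*Proof.* The bound follows from $|\mathcal K_r^i|\le(nB)^2$.

Let $y,r\in X$. By Lemma 1(b), the true set $F$ is feasible for the family used by $r$ in Step 2. Thus $r$ selects a walk to $y$ that avoids $F$, and Lemma 1(a) gives $\Gamma_y^i\subseteq\mathcal K_r^i$.

It follows that all real paths from $y$ inside $X$ are admissible in every iteration. For $w\in X$, the set $\Gamma_y^i$ therefore contains an admissible walk $\gamma_i$ to $w$ that avoids $F$. This walk is real, and the values of its prefixes are true.

If a terminal $r$ on $\gamma_i$ does not store it, then $\Gamma_y^i\not\subseteq\mathcal K_r^i$, so $r$ lies on no later walk $\gamma_{i'}$. This can happen in at most $n$ iterations. Hence some $\gamma_i$ is stored by all of its terminals. ∎

### B. Stages and groups

The protocol runs in $n$ *stages*. At the start of a stage, the terminals are partitioned into $N$ wide sets, called *blocks*, and the backbone serves all pairs within each block. Initially the blocks are singletons. The partition is used only in the analysis, and the nodes do not know it. Walks stored during a stage join the backbone when the stage ends.

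Put $C=t^{L+1}$ and $m=10^{16}C^3$. Two blocks are adjacent if a real port joins them. The resulting graph is connected. The *near channel* is the composition of $6m+1$ invocations of the backbone, with a step through all ports between consecutive invocations. It serves all pairs whose blocks are at distance at most $6m$. In particular, it serves all pairs if $N<m$.

Suppose that $N\ge m$. By a theorem of Sekanina [17], the vertices of a connected graph can be ordered so that consecutive vertices are at distance at most three. Cut this order into *groups* of at least $m$ and fewer than $2m$ blocks. The near channel serves all pairs of terminals within a group.

### C. Selecting the true message from a list

A stage uses a fixed polynomial number of *transmissions*. In each of them, every terminal $w$ has an input $x_w$, and the terminals run Algorithm 1 over the backbone.

A *claim* at $y$ is a pair $(w,x)$ such that some walk from $y$ to $w$ has value $x$ in that transmission. A *cover* of the claim is a set of at most $f$ labels that hits all such walks. By Lemma 1(a), the claim is true unless $F$ is a cover.

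A *test* for the claim at an estimate $q$ is a family of at most $n^{c+2}$ sets, each of size at most $f$, that contains an excess set for every cover. If a test exists, $y$ fixes one. The *hints of $y$ at $q$* are $(\mathrm{dead}(q),-1)$ and the pairs $(W,+1)$, where $W$ belongs to the test at $q$ of some claim that $y$ has seen in this stage. An estimate is transmitted as a sequence of at most $L$ hints.

> **Algorithm 3: One transmission.**
>
> 1. Run Algorithm 1 over the backbone.
> 2. Set $\mathcal Q_y^0=\{0\}$. For $i=0,\dots,L-1$, terminal $y$ updates each $q\in\mathcal Q_y^i$ by each of its hints at $q$, and sends the results over the near channel. Let $\mathcal Q_y^{i+1}$ be the set of all estimates that $y$ receives.
> 3. Terminal $y$ *accepts* a claim under the seed $S$ if, for some $q\in\bigcup_i\mathcal Q_y^i$, the claim has a test at $q$ all of whose sets satisfy
> $$|W|-S(W)/p\le q(W)+3\varepsilon f/4 .$$

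The number $M$ of sets in all tests of a stage is bounded by a polynomial that does not depend on the lengths of the inputs. We take the seeds from Lemma 3 with this $M$ and $\eta=\varepsilon/4$.

**Lemma 9.** *Let $N\ge m$. In every execution of a stage, there are a seed $S$ and a partition of the blocks into* pieces *such that:*

(a) *Every claim accepted under $S$ is true.*

(b) *If $y$ and $w$ lie in the same piece, then $y$ accepts $(w,x_w)$ under $S$ in every transmission.*

(c) *At most $CN/m$ blocks have more than one piece. Each such block $X$ has at most $C$ pieces, and a set $Z_X$ of at most $Cf$ labels hits all real ports between its pieces.*

*Proof.* Let $S$ be accurate for all sets tested in the stage. If a claim is accepted, then $|F\cap W|<q(W)+\varepsilon f$ for all $W$ in its test. Hence $F$ is not a cover, which proves (a).

Fix a group. For the analysis, maintain an estimate $q$, initially $0$. After Step 1 of each transmission, update $q$ as long as some terminal of the group has a hint at $q$ that is valid for $F$. By Lemma 5, there are at most $L$ updates in the whole stage. Hints are never forgotten, and the near channel serves the group. By induction, the estimate obtained after $i$ updates therefore belongs to $\mathcal Q_y^i$ for every terminal $y$ of the group.

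When no valid hint remains, Lemma 5 shows that Lemma 6 applies to each block of the group. Let $y,w$ lie in the same part. Every cover of $(w,x_w)$ hits all real paths from $y$ to $w$ in the block. The second case of Lemma 6(c) is therefore impossible for any nonempty family of covers. Applying the first case greedily yields a test, since there are at most $2^{n^2}$ covers.

No hint is valid, so every set in the test fixed by $y$ satisfies $|F\cap W|<q(W)+\varepsilon f/2$. By accuracy, $y$ accepts the claim.

Define the pieces by the common refinement of the partitions for the at most $L+1$ estimates of the group. This gives (b). For each estimate, at most $(f/\theta)/(K/4)=t$ blocks have $K/4$ or more heavy labels in their cells. There are at most $N/m$ groups, and $C\ge(L+1)t\ge2(L+1)/\theta$. Part (c) now follows from Lemma 6(a) and (b). ∎

In particular, there are at most $2N$ pieces, and at least $N/2$ blocks consist of a single piece.

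## V. Merging wide sets

### A. Clusters

We run one copy of the following procedure for each seed $S$. The messages of all copies are concatenated and sent in the same transmissions. Thus the number of seeds affects the lengths of the inputs, but not the number of transmissions.

In copy $S$, terminal $y$ *listens* to the identifier $w$ until the first transmission of the stage in which it does not accept exactly one claim about $w$. A stage consists of $n^2+1$ *attempts*. For the seed of Lemma 9, there is an attempt during which no terminal stops listening to any identifier. In Sections V-A to V-C, we assume $N\ge m$ and fix this seed and this attempt.

The listening relation is then a fixed directed graph on the terminals, and its arcs deliver messages correctly. Its strongly connected components are the *clusters*. Each cluster is a union of pieces, so there are at most $2N$ clusters.

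The attempt begins with $n$ transmissions that flood the listening lists, after which every terminal knows its cluster. Likewise, $n$ transmissions let a cluster pool all the data of its terminals. We therefore describe each cluster as a single machine.

The near channel and the groups are defined for clusters as they were for blocks, with pooling in place of the backbone. If there are fewer than $m$ clusters, this near channel serves all pairs. In Sections V-B and V-C, we assume that there are at least $m$ clusters.

### B. Choosing links between clusters

Let $I_Y$ consist of the twins of the terminals of cluster $Y$, and the nodes that have declared a home in $Y$. It contains $\mathrm{cell}(Y)$, and possibly faulty labels. In a port $(y,a,b,a',y')$ with $y\in Y$ and $y'\notin Y$, we call $a$, $b$ and $a'$ the *own*, *middle* and *far* label for $Y$.

Algorithm 4 uses a second seed $S'$, taken from Lemma 3 with $\eta=10^{-13}/8$. Again, one copy is run for each seed.

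> **Algorithm 4: Choice of links at cluster $Y$.**
>
> 1. Send $I_Y$ over the near channel for clusters. A *candidate* is a set of size at most $f$ obtained by intersecting $I_Y$ with the union of fewer than $2m$ received sets. Let $W_Y$ be a largest candidate with $S'(W_Y)=0$.
> 2. Make two passes over the ports in a common order, treating a port and its reverse together. Cluster $Y$ is *willing* to use a port if its own label is in $I_Y\setminus W_Y$, and using it would exceed none of the following quotas.
>     - The first pass considers only ports with $b\in\{a,a'\}$. In this pass, $Y$ may use a label $10^{10}$ times as the own label and once as the far label.
>     - The second pass considers all ports. In this pass, $Y$ may use a label $10^6$ times as the own label, $10^3$ times as the middle label, and once as the far label.
> 3. If $Y$ is willing, it says so to the other end. If it hears the same through the port, it uses the port as a *link*.

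A real port becomes a link at both ends or at neither. A link that is not real contains a faulty label. Each label occurs in at most $\Delta=2\cdot10^{10}$ links of a cluster, so a cluster has at most $\Delta f$ links that are not real.

Put $U=fN$. Let $A$ be the number of real links, where the two ends of a link are counted together. There are polynomially many candidates, and they are formed before $S'$ is used. Fix a seed $S'$ that is accurate for all of them.

**Lemma 10.** $\displaystyle\sum_Y\bigl(|W_Y\setminus F|+|(I_Y\cap F)\setminus W_Y|\bigr)\le10^{-13}U.$

*Proof.* Accuracy gives $|W_Y\setminus F|<\eta f$. Let $W_Y^*$ be the set of labels of $I_Y$ that also belong to $I_{Y'}$ for another cluster $Y'$ of the same group. An honest label has only one home, so $W_Y^*\subseteq F$. Thus $W_Y^*$ is a candidate with $S'(W_Y^*)=0$, and $|W_Y|\ge|W_Y^*|$. It follows that

$$|(I_Y\cap F)\setminus W_Y|\le|(I_Y\cap F)\setminus W_Y^*|+\eta f .$$

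The sets on the right are disjoint within a group. The sum in the lemma is therefore at most $2N(f/m+2\eta f)\le10^{-13}U$. ∎

Call a family of blocks *sparse* if no union of two or more of its members is wide. An *incidence* is a pair $(X,b)$ of a block and an honest label, with a chosen *witness* in $\mathrm{cell}(X)$ that is equal or adjacent to $b$.

**Lemma 11.** *Consider a set of incidences on a sparse family $\mathcal Y$, in which each label is a witness at most $r$ times. Let $d_b$ be the number of incidences of the form $(X,b)$. Then*

$$\sum_{b:\,d_b\ge1}(d_b-1)\le(r+1)K|\mathcal Y| .$$

*Proof.* We prove the bound with $|\mathcal Y|-1$ in place of $|\mathcal Y|$, by induction. It is trivial for one block.

For two or more blocks, the union has a cut whose ports are hit by a set $Z$ of fewer than $K$ labels. This cut splits no block, since blocks are wide. If $b$ has incidences on both sides, their witnesses give a port $(a,b,a')$ across the cut. Then $Z$ contains $b$ or one of the witnesses, so there are at most $(r+1)K$ such labels $b$. The sum for $\mathcal Y$ equals the sums for the two sides plus the number of these labels. ∎

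The next lemma shows that forged links cannot exhaust the quotas. Its proof is in the appendix.

**Lemma 12.** *Suppose that, for every cluster, the blocks that meet it form a sparse family. Then $A>10^{-3}U$.*

### C. Diffusion

Let $\tau=\lceil10^{10}\ln n\rceil$ and $\omega=(\Delta+1)^{-\tau}/(24\tau n^4)$. Note that $1/\omega$ is polynomial.

> **Algorithm 5: Diffusion, run for every identifier $u$ in parallel.**
>
> 1. Each cluster holds nonnegative weights on strings, with sum at most one. Initially the cluster of $u$ has weight one on $x_u$, and all other weights are zero.
> 2. Repeat $\tau$ times. Each cluster sends its weights through its links. A cluster with $d$ links takes one half of its own weights, and adds $1/(2(d+f))$ times the weights received on each link. It rounds every weight down to a multiple of $\omega$.
> 3. Each cluster outputs all strings that had positive weight there at some time.

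This is a list channel of size at most $(\tau+1)/\omega$.

**Lemma 13.** *If $A>10^{-3}U$, the clusters can be partitioned into* regions *such that at most $A/4$ real links join different regions, and the composition of two diffusions serves all pairs of terminals within a region.*

*Proof.* Let $d_Y$ be the number of real links at $Y$. Consider the Markov chain $P$ that follows each of them with probability $1/(2(d_Y+f))$, and otherwise stays at $Y$. It is reversible with respect to $\pi(Y)=(d_Y+f)/v$, where

$$v=\sum_Y(d_Y+f)\le2A+2U\le2002A .$$

Let $p_i^Y$ be its distribution after $i$ steps from $Y$. Every coefficient in Step 2 is at least $1/(\Delta+1)$ times the corresponding transition probability. If $u\in Y'$, the weight of $x_u$ at $Y$ after $i\le\tau$ steps is therefore at least $(\Delta+1)^{-i}p_i^Y(Y')-i\omega$. Hence the diffusion delivers from $Y'$ to $Y$ whenever

$$p_i^Y(Y')\ge1/(12n^4).\tag{1}$$

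Let $\phi_i\in[0,\ln n]$ be the $\pi$-average of the entropy of $p_i^Y$. By stationarity,

$$\phi_{i+1}-\phi_i=\sum_{Y,Y'}\pi(Y)P(Y,Y')\,\mathrm{KL}\bigl(p_i^{Y'}\,\|\,p_{i+1}^Y\bigr).$$

Choose $i<\tau$ for which this difference is at most $10^{-10}$. By the inequalities of Pinsker and Jensen, the corresponding average of $\|p_i^{Y'}-p_{i+1}^Y\|_1$ is at most $\sqrt2\cdot10^{-5}$. Since $P(Y,Y)\ge1/2$, the $\pi$-average of $\|p_i^Y-p_{i+1}^Y\|_1$ is at most twice this bound. The triangle inequality gives

$$\sum_{\text{real links }YY'}\|p_i^Y-p_i^{Y'}\|_1\le5\cdot10^{-5}\,v<A/8 .$$

Draw a common sequence of independent pairs $(Z,\xi)$, where $Z$ is a uniform cluster and $\xi$ is uniform in $[0,1]$. The *center* $z(Y)$ is the first $Z$ with $\xi<p_i^Y(Z)$. It has distribution $p_i^Y$, and $\Pr[z(Y)\ne z(Y')]\le\|p_i^Y-p_i^{Y'}\|_1$.

With probability more than $1/2$, at most $A/4$ real links join clusters with different centers. With probability at least $3/4$, we have $p_i^Y(z(Y))\ge1/(4n^2)$ for all $Y$. Fix an outcome with both properties, and let each region consist of the clusters with a common center.

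The quotas on far labels give $d_Y\le2n^2$, so the ratios of $\pi$ are at most $3n^2$. By reversibility, (1) holds in both directions between every cluster and its center. The first diffusion carries an input to the center, and the second carries it to the whole region. ∎

### D. Completing a stage

The *long channel* is the union, over all seeds $S$ and $S'$, of three channels:

- the near channel for blocks;
- the near channel for clusters;
- the composition of the backbone, two diffusions, and the backbone.

Each attempt finds the clusters, runs Algorithm 4, and then runs Algorithm 2 over the long channel. The effect of a stage is summarized by the following theorem.

**Theorem 2.** *If $N>1$, then after the stage the backbone serves all pairs in some wide union of two or more blocks.*

*Proof.* By Lemma 8, it suffices to find such a union whose pairs are served by the long channel throughout one attempt. If there are fewer than $m$ blocks, or fewer than $m$ clusters in the attempt fixed above, take the set of all terminals.

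Otherwise, suppose that no such union exists in that attempt. The long channel serves all pairs in the blocks that meet a given cluster, so these blocks form a sparse family. Lemma 12 gives $A>10^{-3}U$, and Lemma 13 provides regions. The blocks that meet a given region are also served, and hence form a sparse family.

Discard the real links between different regions. For each block $X$ with several pieces, also discard the real links that have an end in $X$ and a label in $Z_X$. By Lemma 9(c), the second step discards at most $(CN/m)\cdot C\cdot Cf\cdot\Delta\le A/2$ links. At least $A/4$ links remain.

Each remaining link joins two different blocks, by the definition of $Z_X$. Moreover, the remaining links with a given middle label $b$ and an end in a given block $X$ all have that end in the same piece. Otherwise, two of their own labels, together with $b$, would form a port between pieces of $X$ that avoids $Z_X$. Thus there are at most $\Delta$ such links for each pair $(X,b)$.

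Within a region, take the incidences $(X,b)$ given by the remaining links, with own labels as witnesses. Every middle label $b$ has $d_b\ge2$, and is the middle label of at most $\Delta d_b/2\le\Delta(d_b-1)$ links. Apply Lemma 11 with $r=\Delta$, and sum over the regions. Since there are at most $2N$ pieces,

$$A/4\le\Delta(\Delta+1)K\cdot2N<10^{-4}U .$$

This contradicts $A>10^{-3}U$. ∎

## VI. The complete protocol

*Proof of Theorem 1.* For a good $R$, Theorem 2 shows that each stage reduces the number of blocks until only one remains. After $n$ stages, the backbone serves all pairs of terminals.

To extend it to all honest nodes, every node sends its input to its home. The home sends the collected inputs over the backbone, and returns the resulting lists. The union of these channels over all sets $R$ serves all honest pairs. Lemma 2 then gives the required protocol.

It remains to check that the polynomial bounds are not circular. They are fixed in the following order.

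1. The bound $B$ of Lemma 7 depends only on $n$ and absolute constants.
2. Algorithm 2 is run $n(n^2+1)$ times for each $R$. By Lemma 8, the size and the cost of the backbone are bounded by one polynomial for all stages.
3. The number of transmissions in a stage is determined by the number of ports, by $m$ and $\tau$, and by the number of channel invocations in Algorithm 2. It depends on no list size and on no family of seeds.
4. Items 2 and 3 bound the numbers of claims, estimates, tested sets and candidates. They therefore determine the families of seeds $S$ and $S'$.
5. The seeds determine the size of the long channel. This size affects only the lengths of messages.

Within a stage, the routines are nested to constant depth, and each level multiplies message lengths by a polynomial. Only the stored walks are passed to the next stage. The prescribed formats enforce the same bounds in copies with a bad set $R$ or an inaccurate seed. ∎

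**Corollary 1.** *If the node set is $[n]$, $n>3f$, and $G$ is $(2f+1)$-connected, then binary Byzantine agreement can be solved deterministically with polynomially many rounds and bits, without knowledge of the topology.*

*Proof.* For $n>3f$, there is a deterministic agreement protocol for the complete network with $f+1$ rounds and polynomial communication [18]. Simulate each round by Theorem 1, using the vector of outgoing messages of a node as its input. Messages between honest nodes are delivered correctly, and messages attributed to faulty nodes may be arbitrary in either model. ∎

Both conditions of the corollary are necessary, even when the topology is known [1], [2].

## VII. Conclusion

We showed that reliable broadcast and Byzantine agreement in unknown synchronous networks need only polynomial communication at the optimal connectivity. The protocol alternates between enlarging the well-connected sets in which lists can be delivered, and resetting the lists to a fixed polynomial size.

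The exponents that we obtain are very large, and the nodes use exhaustive search. Whether local computation can also be made polynomial, and whether the result extends to asynchronous networks, are not settled here.

## Appendix

*Proof of Lemma 3.* Choose $p$ with $pf=\lceil6\eta^{-2}\ln(4M)\rceil$, and let the values $S(z)$ be independent Poisson variables with mean $p$. Then $S(F)=0$ with probability at least $e^{-pf}$.

Given this event, $S(W)$ is Poisson with mean $\lambda=p|W\setminus F|\le2pf$. A deviation of $x=\eta pf$ or more has probability at most $2\exp(-x^2/(2(\lambda+x)))\le1/(2M)$. Hence $S$ is accurate with probability at least $e^{-pf}/2$.

There are at most $2^{n^2(M+1)}$ choices of $F$ and the sets. By the union bound, $\lceil2e^{pf}n^2(M+1)\rceil$ independent samples contain an accurate seed for every choice, with positive probability. ∎

*Proof of Lemma 6.* All ports in this proof are real and have both ends in $X$. Call a port *safe* if it has no dead label and at most one heavy label. Call a cut of $X$ *thin* if at most $\rho$ labels hit all safe ports across it.

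*The partition.* Choose thin cuts one at a time, each separating two terminals that have not yet been separated. Stop when this is impossible, or when $t$ cuts have been chosen. The parts are the classes of the common refinement. Let $Z$ consist of the dead labels of the layout and the hitting sets of the chosen cuts. Then $|Z|\le K/2+t\rho=3K/4$, and every port between different parts that avoids $Z$ has at least two heavy labels. Hence $Z$ and the heavy labels prove (b).

Suppose that there are at least two parts. For a part $T$, orient the ports $(a,b,a')$ that leave $T$ and avoid $Z$ away from $T$. Let $Q_T$ be the set of their first heavy labels. The set $Z\cup Q_T$ hits all ports leaving $T$, so $|Q_T|\ge K/4$.

A first heavy label is either $a$, or $b$ with $a$ light. If $z\in Q_T\cap Q_{T'}$ for different parts, the two initial segments therefore form a port between $T$ and $T'$ that avoids $Z$ and has $z$ as its only heavy label. This is impossible, so the sets $Q_T$ are disjoint. Thus there are at most $(f/\theta)/(K/4)=t$ parts. In particular, fewer than $t$ cuts were chosen, and no thin cut splits a part.

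For (a), note that a port with two heavy labels has one of them in $\mathrm{cell}(X)$. If there were a thin cut, all ports across it would be hit by fewer than $\rho+K/2+K/4\le K$ labels, contrary to the wideness of $X$.

*Proof of (c).* We build $E$ in steps, starting from the empty set. Let $\mu$ be the fraction of $\mathcal F$ that hits no port of $E$. We show that $\mu\ge n^{-c_0}$ throughout, for a constant $c_0$ that does not depend on $c$. Choose $c$ so that $n^{-c}\le\varepsilon n^{-c_0}$, and suppose that the first case of (c) fails.

Let the *cost* $q_E(z)$ be the probability that $z\in F'$, where $F'$ is uniform among the members that hit no port of $E$. The total cost is at most $f$. Every $W$ with $|W|\le f$ is an excess set for $F'$ with probability at most $\varepsilon$, so $q_E(W)\le q(W)+2\varepsilon f$. Consequently the set

$$J=\{z:\ q_E(z)>q(z)+\theta\}$$

has size at most $2\varepsilon f/\theta=\rho/2$. Outside $J$, a light label costs at most $\delta/4$, and a label that is not dead costs at most $1-7\delta/8$.

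Let $s$ be the number of components of $(X,E)$. Call a component *active* if it splits a part. We are done when no component is active. The cut of an active component is not thin. Hence a maximal family of label-disjoint safe ports that leave it and avoid $J$ has more than $\rho/6$ members. Fix such a family for each active component, oriented outward.

We claim that, for some $j\ge1$, we can add ports that reduce $s$ by at least $j/2$, and whose labels have total cost

$$u\le1-3\delta/8\qquad\text{and}\qquad u=O(j/s).\tag{2}$$

If $s$ is at most a sufficiently large constant $s_0$, any one of the fixed ports will do, with $j=1$.

Let $s>s_0$. At least $s-t$ components are active. First drop the fixed ports $(a,b,a')$ in which $a$ is heavy. Then classify the rest.

- If $b$ is the middle label of at least two remaining ports, the port has *hub* $b$ and *leg* $\{a\}$.
- Otherwise, it has hub $a'$ and leg $\{a,b\}$. Drop it if $b$ is heavy.

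At most $2f/\theta$ ports are dropped. Thus at least $(s-t)\rho/6-2f/\theta\ge s\rho/12$ legs remain, and all of their labels are light.

Collect the legs of the same type with the same hub into a *spider*. The legs of a spider come from distinct components. Any $j\ge2$ legs of the first type can be joined by ports through their hub, which removes $j-1$ components. Any $j\ge1$ legs of the second type give ports to the home of their hub, which removes $j$ components.

Each label occurs at most twice in legs and at most twice as a hub, so the spiders have total cost at most $4f$. Some spider with $d$ legs therefore costs at most $\beta d/s$, where $\beta=48f/\rho$ is a constant. Take its hub and its

$$j=\min\{d,\ \lfloor\delta s/(2\beta)\rfloor\}$$

cheapest legs. For large $s_0$, the second term is at least two. The chosen legs cost at most $\delta/2$, which gives the first bound in (2). If $j=d$, then $u\le\beta j/s$. Otherwise $j/s\ge\delta/(4\beta)$. In both cases the second bound in (2) follows.

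Each step multiplies $\mu$ by at least $1-u\ge\exp(-8u/(3\delta))=\exp(-O(j/s))$. The sum of $j/s$ over all steps is at most $2(1+\ln n)$. This gives the constant $c_0$, and the final set $E$ satisfies the second case of (c). ∎

*Proof of Lemma 12.* For each block $X$ that consists of a single piece, Lemma 4 gives a matching of $k$ edges $(a,b)$ with $a\in\mathrm{cell}(X)$ and $b\notin\mathrm{cell}(X)$. There are at least $kN/2$ such edges, and their labels $a$ are distinct.

Fix a cluster $Y$. Each of these edges with $a\in\mathrm{cell}(Y)$ gives an incidence $(X,b)$ with witness $a$. For each label $b\in\mathrm{cell}(Y)$ that occurs in this way, add the incidence between $b$ and its own block, with witness $b$. By Lemma 11 with $r=2$, the number of these edges exceeds the number of distinct labels $b\notin\mathrm{cell}(Y)$ among them by at most $3K$ times the number of blocks that meet $Y$.

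For every cluster $Y$, keep one edge for each such $b\notin\mathrm{cell}(Y)$, and call it an *exit*. The number of exits is at least

$$kN/2-6KN\ge U/4 .\tag{3}$$

An exit $(a,b)$ is determined by $a$, and also by $b$ together with the cluster of $a$. Let $e_b$ be the number of exits that end at $b$. Call an exit *low* if $e_b\le10^7$, and *high* otherwise.

Suppose that $A\le10^{-3}U$. In the following counts, we count links separately at each cluster. In each pass, at most $2U$ links have a faulty far label.

*Low exits.* Consider the first pass. A link with an honest far label is real or has a faulty own label. By Lemma 10, there are at most $2A+10^{10}\cdot10^{-13}U\le3\cdot10^{-3}U$ such links. A link with an honest own label is real or has a faulty far label, so there are at most $3U$ of these. Hence at most $4\cdot10^{-10}U$ honest labels are unavailable as own labels, because they lie in some $W_Y$ or have reached their quota.

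Let $(a,b)$ be an exit. At the end of the pass, at one of the two ends of the port $(a,b,b)$, the own label is unavailable or the far label has been used. This also holds if the port itself became a link. An unavailable label accounts for at most $10^7+1$ low exits, and a link with an honest far label accounts for at most two. Thus there are at most $U/50$ low exits.

*High exits.* Consider the second pass. At most $2A+10^6\cdot10^{-13}U+2U\le3U$ links have an honest middle label. At most $2\cdot10^3U$ links have a faulty middle label. The total is at most $3\cdot10^3U$.

Call an exit $(a,b)$ from $Y$ *blocked* if $a\in W_Y$, if $a$ has reached its quota as an own label, or if $b$ has reached its quota as a middle label at $Y$. There are at most $(10^{-13}+6\cdot10^{-3})U\le U/100$ blocked exits. Let $e'_b$ be the number of unblocked exits that end at $b$.

Two unblocked exits $(a,b)$ and $(a',b)$ give a real port $(a,b,a')$ between different clusters. At one of its ends, the far label has been used by the end of the pass. That cluster and that label determine both exits. Therefore

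$$\sum_b\binom{e'_b}{2}\le3\cdot10^3\,U .$$

The labels $b$ with $e_b>10^7$ and $e'_b>e_b/2$ thus satisfy $\sum e'_b\le U/100$, and account for at most $U/50$ exits. For every other label $b$ with $e_b>10^7$, at least half of the exits are blocked. These labels also account for at most $U/50$ exits.

There are therefore at most $3U/50$ exits in total, which contradicts (3). ∎
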